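\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exm}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rV}{\mathrm{V}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\wev}{\widetilde{\mathrm{ev}}}
\newcommand{\quot}{\mathsf{Quot}}
\newcommand{\HQ}{\mathsf{HQ}}
\newcommand{\ser}[1]{\langle\!\langle #1\rangle\!\rangle^{\ell}_{g}}
\DeclareMathOperator*{\Res}{Res}

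\begin{document}

\title[The $K$-theoretic Vafa--Intriligator formula]{The exact range of the $K$-theoretic Vafa--Intriligator formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study virtual Euler characteristics with level structure over the Hyperquot schemes that compactify the space of maps from a curve of any genus to a flag variety of type $A$, $B$, $C$ or $D$. We find exactly the levels at which their equivariant generating series are given by a Vafa--Intriligator formula, that is, by a finite sum over all solutions of the Bethe ansatz equations. These are also exactly the levels at which all the series are rational. In type $A$ the same holds non-equivariantly. For Grassmannians, we put the formula of Sinha and Zhang in closed form, extend it to all levels in every genus, and prove a vanishing theorem for Schur bundles which is optimal for the structure sheaf.
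\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g$, and fix $p\in C$. The Vafa--Intriligator formula \cite{Bertram,ST,MO} expresses virtual intersection numbers on the Quot schemes of $C$ as finite sums over roots of unity. Sinha and Zhang \cite{SZ2} found a counterpart for Euler characteristics. Two features are new in $K$-theory: infinitely many degrees can contribute to one insertion, and the invariants depend on an integer, the \emph{level} \cite{RZ}.

The formula of \cite{SZ2} treats one degree at a time. Gauge theory predicts that the whole generating series is a single finite sum, indexed by the solutions of the Bethe ansatz equations \cite{UY}. Sinha and Zhang ask how the two descriptions are related, and they propose to extend their formula to partial flag varieties and isotropic Grassmannians. In this paper, we determine when the prediction is true, for all these targets and in every genus.

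\subsection{Vafa--Intriligator formula}
Let $\quot_d=\quot_d(C,N,r)$ parametrize subsheaves of $\cO_C^{\oplus N}$ of rank $r$ and degree $-d$. Let $\cS$ be the universal subsheaf, $\cS_p$ its restriction to $\quot_d\times\{p\}$, and $\pi_\star$ the derived pushforward along $C$. A representation $\rV$ of $\mathrm{GL}_r$, with character $v$, gives a bundle $\wev_p^*(\rV)$; the standard representation gives $\cS_p^\vee$. For $\ell\in\Z$, put
\[
P(z)=(z-1)^N+(-1)^rz^{N-r-\ell}t .
\]

\begin{theorem}[{\cite[Theorems 1.3 and 3.4]{SZ2}}]\label{thm:SZ}
Suppose that $\ell=0$, or that $g=0$ and $-r<\ell\le N-r$. Then
\begin{multline}\label{eq:SZ}
\chi^{\vir}\big(\quot_d,\det(\pi_\star\cS^\vee)^{-\ell}\cdot\wev_p^*(\rV)\big)\\
=[t^d]\sum_{z_1,\dots,z_r}(v\cdot h^g)(z)\,
\frac{\prod_az_a^{N-r-\ell+d}\prod_{a\ne b}(z_a-z_b)}{\prod_aP'(z_a)},
\end{multline}
where $\{z_1,\dots,z_r\}$ runs over the $r$-element sets of roots of $P$, and $h$ is a sum of $\binom Nr$ products of Grothendieck polynomials.
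\end{theorem}

We first remove the restriction on the level and replace $h$ by a closed expression.

\begin{theorem}\label{thm:closed}
Formula \eqref{eq:SZ} holds for all $g\ge0$ and all $\ell\in\Z$, if the $z_a$ are chosen among the $N$ roots of $P$ that tend to $1$ as $t\to0$, and $h$ is replaced by
\[
\bigg(1-\sum_{a=1}^r\frac{z_a-1}{(r+\ell)z_a+N-r-\ell}\bigg)
\frac{\prod_aP'(z_a)}{\prod_az_a^{N-r-\ell}\prod_{a\ne b}(z_a-z_b)} .
\]
\end{theorem}

This statement is local at $t=0$. Our main result is global, and we state it for all classical flag varieties.

\subsection{Euler characteristics over Hyperquot schemes}
Fix $0=r_0<r_1<\dots<r_k<r_{k+1}=N$ and put $m_i=r_i-r_{i-1}$. Let $X$ be the variety of flags of dimensions $r_1,\dots,r_k$ in $\C^N$ (\emph{type $A$}), or the variety of such flags that are isotropic for a nondegenerate symplectic or symmetric form (the \emph{isotropic case}, where $2r_k\le N$). Let $e(X)$ be its topological Euler characteristic. Let $T$ be a maximal torus of $\mathrm{GL}_N$, $\mathrm{Sp}_N$ or $\mathrm{SO}_N$, with weights $\alpha_1,\dots,\alpha_N$ on $\C^N$.

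The Hyperquot scheme $\HQ_d$ parametrizes chains $S_1\subset\dots\subset S_k\subset\cO_C^{\oplus N}$, where $S_i$ has rank $r_i$ and degree $-d_i$. In the isotropic case, $S_k$ is required to be isotropic. For $\ell\in\Z^k$ and a representation $\rV$ of $G=\prod_{i\le k}\mathrm{GL}_{r_i}$, define the $T$-equivariant series
\[
\ser{\rV}=\sum_{d}q_1^{d_1}\cdots q_k^{d_k}\,
\chi^{\vir}\Big(\HQ_d,\ \prod_{i=1}^k\det(\pi_\star\cS_i^\vee)^{-\ell_i}\cdot\wev_p^*(\rV)\Big).
\]

The character $v$ of $\rV$ is a Laurent polynomial in variables $z_{i,a}$, where $1\le i\le k$ and $1\le a\le r_i$. Put $z_{k+1,b}=\alpha_b^{-1}$, and write
\begin{equation}\label{eq:weights}
\sum_{i=1}^k\bigg(\sum_{a,b}\frac{z_{i,a}}{z_{i+1,b}}-\sum_{a\ne b}\frac{z_{i,a}}{z_{i,b}}\bigg)-\mathsf F=\sum_\rho\sigma_\rho\,\rho
\end{equation}
as a sum of monomials $\rho$ with signs $\sigma_\rho$. Here $\mathsf F$, and an integer $\nu$, are given by the table
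\[
\begin{array}{c|ccc}
&\text{type }A&\text{symplectic}&\text{orthogonal}\\ \hline
\mathsf F&0&\sum_{a<b}z_{k,a}z_{k,b}&\sum_{a\le b}z_{k,a}z_{k,b}\\[2pt]
\nu&N-r_k+1&N-2r_k+2&N-2r_k-2
\end{array}
\]
Let $\rho_{i,a}$ be the exponent of $z_{i,a}$ in $\rho$, and define
\begin{align*}
B_{i,a}&=z_{i,a}^{\ell_i}\prod_\rho(1-\rho^{-1})^{\sigma_\rho\rho_{i,a}},\\
H&=\prod_{i,a}z_{i,a}^{\ell_i}\cdot\prod_\rho(1-\rho^{-1})^{\sigma_\rho}\cdot
\det\bigg(\frac{\partial\log B_{i,a}}{\partial\log z_{j,b}}\bigg).
\end{align*}
A \emph{Bethe root} is a solution of the equations $B_{i,a}=q_i$ with all $z_{i,a}\ne0$ and all $\rho\ne1$, taken up to permutations of $z_{i,1},\dots,z_{i,r_i}$ for each $i$.

\begin{theorem}\label{thm:main}
Fix $X$, a genus $g\ge0$ and a level $\ell\in\Z^k$. The following are equivalent.
\begin{enumerate}[\normalfont(i)]
\item We have $-m_i<\ell_i\le m_{i+1}$ for $i<k$, and $-m_k<\ell_k\le\nu$.
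\item For general $(\alpha,q)$, there are exactly $e(X)$ Bethe roots.
\item For general $(\alpha,q)$, there are finitely many Bethe roots, and for every $\rV$,
\begin{equation}\label{eq:VI}
\ser{\rV}=\sum_{\text{all Bethe roots }z}v(z)\,H(z)^{g-1}.
\end{equation}
\item For every $\rV$, the series $\ser{\rV}$ is a rational function of $(\alpha,q)$.
\end{enumerate}
In type $A$, the four conditions remain equivalent for the non-equivariant series, with $\alpha_1=\dots=\alpha_N=1$ throughout.
\end{theorem}

For $\mathrm{Gr}(r,N)$, the range is $-r<\ell\le N-r+1$. It contains one more level than the interval in Theorem~\ref{thm:SZ}. For longer flags in type $A$, this extra level is allowed at the last step only. Outside the range, the series are still algebraic (Theorem~\ref{thm:local}).

\begin{exm}
For $X=\bP^{N-1}$ and $g=0$, the non-equivariant series of the trivial representation is
$\sum_d\binom{(N-\ell)(d+1)-1}{N(d+1)-1}q^d$. It vanishes for $0<\ell<N$ and is a geometric series for $\ell=0$ and $\ell=N$. For $N=2$ and $\ell=-1$ it equals $\sum_d\binom{3d+2}{d+1}q^d$, which is not rational.
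\end{exm}

\begin{rem}
Sums of the form \eqref{eq:VI} come from gauge theory \cite{NS,BZ,UY}; see \cite{DKZ} for their use with flag varieties, and \cite{TW} for an analogue over the stack of bundles. Physicists call the set of levels without additional vacua the \emph{geometric window}. It was derived by physical arguments for Grassmannians in \cite{CK}. It is studied for type $A$ flag varieties in \cite{HKMSZ}, where it is conjectured to be the range in which the mirror map is trivial. Theorem~\ref{thm:main} determines it rigorously in all classical types and characterizes it by rationality.

In cohomology, the formula for type $A$ Hyperquot schemes is due to Ontani, Sinha and Xu \cite{OSX}, who ask for a $K$-theoretic version. Isotropic Quot schemes of rank two were treated in \cite{Sinha}.
\end{rem}

The proof realizes the Bethe roots as a fiber of a deformation of the map that multiplies polynomials. This description also restricts the poles. Call an interval $[a,b]\subset[1,k]$ \emph{balanced} if $\ell_a+\dots+\ell_b=0$ and $\ell_a+\dots+\ell_j<0$ for $a\le j<b$.

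\begin{theorem}\label{thm:poles}
In type $A$, suppose that $-m_i<\ell_i\le m_{i+1}$ for all $i\le k$. Then $\ser{\rV}$ is a polynomial in $q$ divided by a power of
\[
\prod_{[a,b]\ \mathrm{balanced}}(1-q_aq_{a+1}\cdots q_b).
\]
\end{theorem}

At level zero, the only possible poles are therefore $q_i=1$. For $\mathrm{Gr}(r,N)$ with $-r<\ell\le N-r$ and $\ell\neq0$, every series is a polynomial.

\subsection{Schur bundles}
Since \eqref{eq:VI} holds globally, it can be expanded at $q=\infty$. Let $X=\mathrm{Gr}(r,N)$, $\ell=0$ and $r'=N-r>0$. For integers $\lambda_1\ge\dots\ge\lambda_r$ with sum $|\lambda|$, put
\[
d_\lambda=\max_{1\le b\le\min(r,r')}\bigg\{b(g-1)+\frac{r'|\lambda|}{bN}-\frac{\lambda_{r-b+1}+\dots+\lambda_r}{b}\bigg\}.
\]

\begin{theorem}\label{thm:vanishing}
For degrees $d\ge0$ with $d>d_\lambda$, the number $\chi^{\vir}(\quot_d,\bS^\lambda(\cS_p^\vee))$ is a polynomial in $d$ of degree at most $|\lambda|/r-g$. It is zero if $|\lambda|<rg$. In particular, for $g\ge1$,
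\[
\chi^{\vir}(\quot_d,\cO)=0\quad\text{for all }d>(g-1)\min(r,N-r).
\]
The last bound is optimal: the invariant is nonzero for $d=(g-1)\min(r,N-r)$.
\end{theorem}

In \cite[Corollary 4.7]{SZ2}, vanishing was proved for partitions $\lambda\subsetneq(g)^r$ and $d\ge g+(2g-1)(N-r)$. For these partitions $d_\lambda<(2g-1)(N-r)$, so that vanishing is contained in Theorem~\ref{thm:vanishing}. In genus zero, we get $\chi(\quot_d,\bS^\mu(\cS_p))=0$ for partitions with $0<\mu_1<N(d+1)/r$. The vanishing of all cohomology groups is known under the stronger hypothesis $0<|\mu|<N(d+1)/r$ \cite{GLS}.

\subsection{Future directions}
Three questions are left open. We do not treat the mixed levels built from $\det\pi_\star(\det\cS_i\otimes\det\cS_j)$. In the isotropic case, we prove irrationality only for the equivariant series. Finally, we do not show that every balanced interval produces a pole.

\subsection{Plan of the paper}
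Section~\ref{sec:prelim} rewrites the Bethe equations in terms of polynomials and describes their solutions near $q=0$. Section~\ref{sec:local} computes the invariants by localization and proves Theorem~\ref{thm:closed}. Sections~\ref{sec:inside} and~\ref{sec:outside} treat the levels inside and outside the range, and prove Theorems~\ref{thm:poles} and~\ref{thm:main}. Section~\ref{sec:schur} proves Theorem~\ref{thm:vanishing}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hyperquot schemes}
Write $X=W/\!/G$, where $W$ is the space of chains of linear maps $\C^{r_1}\to\dots\to\C^{r_k}\to\C^N$, the last of which has isotropic image in the isotropic case. Stratifying by the rank of the last map shows that $W$ is a complete intersection. The projective scheme $\HQ_d$ is the space of quasimaps from the fixed curve $C$ to $W/\!/G$. By \cite[Theorem 7.2.2]{CKM}, it has a canonical perfect obstruction theory, with virtual tangent class
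\begin{equation}\label{eq:Tvir}
T^{\vir}=\pi_\star\Big(\sum_{i=1}^k\cS_i^\vee\otimes\cS_{i+1}-\sum_{i=1}^k\cS_i^\vee\otimes\cS_i-\mathcal F\Big).
\end{equation}
Here $\cS_{k+1}=\cO^{\oplus N}$, and $\mathcal F$ is $0$, $\wedge^2\cS_k^\vee$ or $\mathrm{Sym}^2\cS_k^\vee$. The virtual Euler characteristic is taken with the resulting virtual structure sheaf.

\subsection{The Bethe scheme}
Put $P_0=1$ and
\[
P_i(z)=\prod_a(z-z_{i,a}),\qquad \delta_i=\frac{P_i(0)}{P_{i-1}(0)},\qquad c_i=m_{i+1}-\ell_i .
\]
Let $Y$ be the variety of tuples $(P_1,\dots,P_k)$ of monic polynomials of degrees $r_1,\dots,r_k$ with nonzero constant terms. The characters of $G$ span $\C[Y]$.

In type $A$, and for $i<k$ in the isotropic case, define
\[
F_i=P_{i+1}+q_i\delta_iz^{c_i}P_{i-1}.
\]
The monomials $(z_{i,a}/z_{i,b})^{\pm1}$ contribute $\prod_{b\ne a}(-z_{i,a}/z_{i,b})=-z_{i,a}^{r_i}/P_i(0)$ to $B_{i,a}$. Hence $B_{i,a}$ is the value of $-z^{-c_i}P_{i+1}/(\delta_iP_{i-1})$ at $z_{i,a}$, and
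\begin{equation}\label{eq:BF}
1-q_i/B_{i,a}=F_i(z_{i,a})/P_{i+1}(z_{i,a}).
\end{equation}

In the isotropic case, put $n=\lfloor N/2\rfloor$, $w=z+z^{-1}$ and $\bar f(z)=f(1/z)$. We regard polynomials in $w$ also as functions of $z$. Then $P_{k+1}=z^n(z-1)^{N-2n}A$, where $A$ is monic of degree $n$ in $w$, and
\[
P_k\bar P_k=P_k(0)\prod_a(w-z_{k,a}-z_{k,a}^{-1}).
\]
Let $\kappa=1$ in the symplectic case and $\kappa=-1$ in the orthogonal case. Define
\begin{gather*}
\psi=z^{c_k-n}(1-z^{-2})^{-\kappa}(z-1)^{2n-N},\qquad
\Psi=\psi P_{k-1}\bar P_k+\bar\psi\bar P_{k-1}P_k,\\
F_k=A+q_k\Psi/P_{k-1}(0).
\end{gather*}
The possible simple poles at $z=\pm1$ cancel by symmetry, so $\Psi$ is a polynomial in $w$. Writing $\asymp$ for equality of orders of magnitude, we have
\begin{equation}\label{eq:psi}
\psi\asymp z^{\,n-r_k-\ell_k}\ \text{ as }z\to\infty,\qquad
\psi\asymp z^{\,\nu-\ell_k+r_k-n}\ \text{ as }z\to0.
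\end{equation}
The term $\mathsf F$ divides $B_{k,a}$ by the value of $(1-z^{-2})^{-\kappa}\bar P_k/P_k(0)$ at $z_{k,a}$. We obtain the identity of rational functions
\begin{equation}\label{eq:BFiso}
1-q_k/B_{k,a}=F_k(z_{k,a})/A(z_{k,a}).
\end{equation}

Let $\cT$ be the space of polynomials $P_{k+1}$ in type $A$, and the space of polynomials $A$ in the isotropic case. It is a smooth quotient of $T$ by a finite group, and we denote its points by $\alpha$. By equivariance under $\mathrm{GL}_N$, $\mathrm{Sp}_N$ or $\mathrm{O}_N$, the coefficients of $\ser{\rV}$ lie in $\C[\cT]$.

The \emph{Bethe scheme} $\cB\subset Y\times\cT\times\C^k$ is defined by the conditions
\[
P_i\mid F_i\quad\text{in }\C[z^{\pm1}],\qquad 1\le i\le k,
\]
where in the isotropic case the last condition is replaced by $P_k\bar P_k\mid F_k$ in $\C[w]$. It is cut out by $\dim Y$ equations, namely the coefficients of the remainders. By \eqref{eq:BF} and \eqref{eq:BFiso}, the Bethe roots are the points of $\cB$ at which all $\rho\ne1$. At a Bethe root, $\cB\to\cT\times\C^k$ is unramified if and only if $H\neq0$.

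\begin{lem}\label{lem:irreducible}
The scheme $\cB$ is irreducible.
\end{lem}

\begin{proof}
Choose $q$ and $P_1$ freely. Given $P_1,\dots,P_i$, the $i$th condition prescribes the remainder of $P_{i+1}$ (or of $A$) and leaves the monic quotient free. Thus $\cB$ is an open subset of an affine space.
\end{proof}

In type $A$, we write $\cB^1$ for the fiber of $\cB$ over $P_{k+1}=(z-1)^N$. It may be reducible. It has a single point $o$ over $q=0$, given by $P_i=(z-1)^{r_i}$.

\subsection{Geometric roots}\label{sec:geometric}
Suppose that $\alpha_1,\dots,\alpha_N$ are distinct numbers. Let $x\in X^T$ be a coordinate flag, and number the basis of $\C^N$ so that $x$ consists of the spans of initial segments. Let $z(x)$ be the point $z_{i,a}=\alpha_a^{-1}$. For $s=(i,a)$, put
\[
\xi_s=\log\frac{z_{i,a}}{z_{i+1,a}},\qquad
\widetilde B_s=\prod_{j\le i,\ r_j\ge a}B_{j,a},\qquad
\tilde q_s=\prod_{j\le i,\ r_j\ge a}q_j .
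\]
The $\xi_s$ are coordinates centered at $z(x)$. The monomials of \eqref{eq:weights} that equal $1$ at $z(x)$ are exactly the $e^{\xi_s}$, and they have sign $+1$.

If $\rho$ is a constant times $e^{u\cdot\xi}$, then $1-\rho^{-1}$ occurs in $\widetilde B_s$ with exponent $\sigma_\rho u_s$. Hence $\widetilde B_s$ is $\xi_s$ times a unit. The changes from $\log z$ to $\xi$ and from $\log B$ to $\log\widetilde B$ are unitriangular, so the determinant in $H$ equals $\det(\partial\widetilde B/\partial\xi)/\prod_s\widetilde B_s$. We conclude that
\begin{equation}\label{eq:coords}
\text{the $\widetilde B_s$ are coordinates at $z(x)$, and $H$ is a holomorphic unit there.}
\end{equation}
For small nonzero $q_i$, the point $\widetilde B=\tilde q$ is therefore a Bethe root with $H\neq0$.

\begin{prop}\label{prop:geometric}
For every $\alpha^0\in\cT$, there are a relatively compact open set $U\subset Y$ and a ball $\Delta\subset\cT\times\C^k$ around $(\alpha^0,0)$ with the following properties.
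\begin{enumerate}[\normalfont(i)]
\item The space $\cB\cap(U\times\Delta)$ is finite and flat of degree $e(X)$ over $\Delta$. It contains all points of $\cB$ over $\Delta\cap\{q=0\}$.
\item Its general fiber consists of $e(X)$ Bethe roots with $H\ne0$. In type $A$ with $\alpha^0=1$, so does its general fiber over $\Delta\cap\{\alpha=1\}$.
\end{enumerate}
\end{prop}

We call the points of these fibers the \emph{geometric roots}.

\begin{proof}
At $q=0$ the equations say that each $P_i$ divides $P_{i+1}$, or that $P_k\bar P_k$ divides $A$. So $\cB\cap\{q=0\}$ is finite over $\cT$. When the weights are distinct, its fiber is reduced and consists of the $e(X)$ points $z(x)$. Choose $U$ containing the fiber over $(\alpha^0,0)$, and choose $\Delta$ so small that $\cB$ misses $\partial U\times\Delta$ and the second claim of (i) holds. The projection is then proper, and its fibers are compact analytic subsets of an affine variety, so it is finite. It is flat because it is a complete intersection. This proves (i).

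The fibers that fail (ii) lie over an analytic subset, so it suffices to find one good fiber. In the equivariant case this was done above. For $\alpha=1$ in type $A$, substitute
\[
z_{i,a}=1+\eta^iy_{i,a},\qquad q_i=\eta^{\,ir_{i+1}-(i-1)r_{i-1}}.
\]
The function $\eta^{-ir_{i+1}}F_i(z_{i,a})$ is holomorphic at $\eta=0$, with value
\[
y_{i,a}^{r_{i+1}}+(-1)^{r_i}\prod_by_{i-1,b}.
\]
Up to permutations, this triangular system has $\prod_i\binom{r_{i+1}}{r_i}=e(X)$ solutions in which $y_{i,1},\dots,y_{i,r_i}$ are distinct for each $i$. They have nonzero entries and invertible Jacobian. By the implicit function theorem, they give $e(X)$ unramified Bethe roots near $o$ for small $\eta\neq0$.
\end{proof}

\section{Vafa--Intriligator type formula at arbitrary level}\label{sec:local}

In this section we show that the invariants are always computed by the geometric roots. The localization follows \cite{MO,SZ2,OSX}; a similar passage from symmetric products to Bethe roots is used in \cite{Schimpf}. We work directly in genus $g$, without the degeneration formulas of \cite{SZ1}.

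\begin{theorem}\label{thm:local}
Let $\ell\in\Z^k$. Suppose that the weights of $\alpha^0$ are distinct, or that $X$ has type $A$. Then the function
\[
\sum_{\text{geometric roots }z}v(z)H(z)^{g-1}
\]
is holomorphic near $(\alpha^0,0)$, and its Taylor series in $q$ is $\ser{\rV}$. In particular, $\ser{\rV}$ is algebraic.
\end{theorem}

\subsection{Fixed loci}
The characters $\alpha_b$ are distinct, so a $T$-fixed family of subsheaves of $\cO^{\oplus N}$ is a direct sum of subsheaves of the summands. The fixed components are therefore the products
\[
\Sigma_{x,\beta}=\prod_sC^{(\beta_s)},\qquad x\in X^T,\quad\beta_s\ge0,
\]
where $s$ runs over the pairs $(i,a)$. If $\cD_s$ is the universal divisor of the $s$th factor, then on $\Sigma_{x,\beta}\times C$,
\[
\cS_j^\vee=\bigoplus_{a\le r_j}\alpha_a^{-1}\otimes\cO\Big(\sum_{i\ge j}\cD_{i,a}\Big),
\qquad\text{and}\qquad q^d=\prod_s\tilde q_s^{\,\beta_s}.
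\]
The fixed part of \eqref{eq:Tvir} is $\sum_s(\pi_\star\cO(\cD_s)-\pi_\star\cO)$, the tangent class of $\Sigma_{x,\beta}$. Thus each component is smooth of its virtual dimension, and its virtual structure sheaf is its structure sheaf.

\subsection{Integrals over symmetric products}
We use the standard facts on symmetric products in \cite[Chapter VIII]{ACGH}. Write the K\"unneth decomposition $[\cD_s]=\xi_s+\gamma_s+\beta_s[p]$. With this notation, the Chern character of $\wev_p^*(\rV)$ is $v(z)$, expressed in the coordinates $\xi$ of Section~\ref{sec:geometric}. We have $\gamma_s\gamma_{s'}=-2\theta_{ss'}[p]$, where
\[
\theta_{ss'}=\tfrac12\sum_{j=1}^g\big(a_j^sb_j^{s'}+a_j^{s'}b_j^s\big),
\]
and $a_j^s,b_j^s$ come from a symplectic basis of $H^1$ of the $s$th Jacobian.

For $\cL_u=\cO(\sum u_s\cD_s)$, Grothendieck--Riemann--Roch gives
\[
\mathrm{ch}(\pi_\star\cL_u)=e^{u\cdot\xi}\Big(u\cdot\beta+1-g-\sum u_su_{s'}\theta_{ss'}\Big).
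\]
Hence the multiplicative class defined by an invertible power series $\phi$ takes the value
\begin{equation}\label{eq:mult}
\phi(\pi_\star\cL_u)=\phi(u\cdot\xi)^{u\cdot\beta+1-g}
\exp\Big(-\frac{\phi'}{\phi}(u\cdot\xi)\sum u_su_{s'}\theta_{ss'}\Big).
\end{equation}

\begin{lem}\label{lem:integral}
For a power series $f(\xi)$ and a symmetric matrix $M(\xi)$ of power series,
\[
\int_{\Sigma_{x,\beta}}f\exp\Big(\sum M_{ss'}\theta_{ss'}\Big)
=\Res_{\xi=0}\frac{f\cdot\det\big(M+\mathrm{diag}(\xi_s^{-1})\big)^g}{\prod_s\xi_s^{\beta_s+1-g}}\,d\xi .
\]
\end{lem}

\begin{proof}
By Poincar\'e's formula, the Abel--Jacobi map pushes $\xi_s^j$ forward to
\[
\frac{\theta_{ss}^{\,j-\beta_s+g}}{(j-\beta_s+g)!}
=\Res_{\xi_s=0}\frac{\xi_s^j\,e^{\theta_{ss}/\xi_s}}{\xi_s^{\beta_s+1-g}}\,d\xi_s,
\]
where the left side is zero if $j<\beta_s-g$. It remains to integrate
$\prod_{j}\exp(\sum M'_{ss'}a_j^sb_j^{s'})$ over the product of the Jacobians, with $M'=M+\mathrm{diag}(\xi_s^{-1})$. For each $j$, the coefficient of $\prod_sa_j^sb_j^s$ in the $j$th factor is $\det M'$.
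\end{proof}

\subsection{Explicit contributions}
We will use the continuity principle for Grothendieck residues \cite[\S5.1]{GH} in the following form. Let $\mathcal Z\subset U\times\Delta$ be cut out by $\dim U$ holomorphic equations, with Jacobian $J$ along $U$. Suppose that $\mathcal Z$ is finite and generically unramified over $\Delta$. Then, for holomorphic $f$, the sum of $f/J$ over the fibers extends holomorphically to $\Delta$.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
First let the weights be distinct. Apply virtual localization in $K$-theory \cite{Qu}, and then Hirzebruch--Riemann--Roch on $\Sigma_{x,\beta}$. The integrand is $v(z)$ times a product of classes \eqref{eq:mult}, in which $\phi(u\cdot\xi)$ runs over
\begin{itemize}
\item the functions $z_{i,a}^{-\ell_i}$, from the level;
\item the functions $(1-\rho^{-1})^{-\sigma_\rho}$ with $\rho(z(x))\neq1$, from the virtual normal bundle;
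\item the functions $\xi_s/(1-e^{-\xi_s})$, from the Todd class.
\end{itemize}
In the notation of Lemma~\ref{lem:integral}, the numerator $\xi_s$ in the last item contributes $\xi_s^{\beta_s+1-g}$ to $f$ and $-\xi_s^{-1}$ to $M_{ss}$. These cancel the corresponding terms in the lemma, and we find
\[
M+\mathrm{diag}(\xi_s^{-1})=\big(\partial\log\widetilde B_s/\partial\xi_{s'}\big).
\]
Thus $\Sigma_{x,\beta}$ contributes
\[
\Res_{\xi=0}\ vH^{g-1}\prod_s\widetilde B_s^{-\beta_s}\ \bigwedge_sd\log\widetilde B_s .
\]
By \eqref{eq:coords}, this is the coefficient of $\prod_s\widetilde B_s^{\beta_s}$ in the Taylor series of $vH^{g-1}$. Multiplying by $\prod_s\tilde q_s^{\,\beta_s}$ and summing over $\beta$ gives the value of $vH^{g-1}$ at the geometric root $\widetilde B=\tilde q$. Summing over $x$ proves the formula.

Now let $X$ have type $A$ and let $\alpha^0$ be arbitrary. Put $Z_i=\prod_az_{i,a}$. By \eqref{eq:BF}, at a Bethe root we have
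\begin{equation}\label{eq:HJ}
H=J\prod_iZ_i^{-c_i},\qquad\text{where}\quad
J=\frac{\det\big(\partial(F_i(z_{i,a}))/\partial z_{j,b}\big)}{\prod_{i,a}P_i'(z_{i,a})}.
\end{equation}
Let $p_{i,j}$ be the coefficients of $P_i$, and let $f_{i,j}$ be those of the remainder of $-F_i$ modulo $P_i$, for $0\le j<r_i$. At a Bethe root,
\[
d\big(F_i(z_{i,a})\big)=-\sum_jz_{i,a}^j\,df_{i,j},\qquad
P_i'(z_{i,a})\,dz_{i,a}=-\sum_jz_{i,a}^j\,dp_{i,j}.
\]
The Vandermonde determinants cancel, so $J=\det(\partial f/\partial p)$ is the Jacobian of the equations of $\cB$. Hence $vH^{g-1}$ is a regular function divided by $J$, and its sum over the geometric roots is holomorphic on $\Delta$. Its Taylor coefficients in $q$ agree with those of $\ser{\rV}$ when the weights are distinct, and so they agree everywhere.

Finally, the geometric roots are isolated solutions of algebraic equations, so the sum is algebraic.
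\end{proof}

\subsection{The Grassmannian}
\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Take $k=1$ and $\alpha=1$; the arguments above also allow $r=N$. Put $c=N-r-\ell$, $Z=z_1\cdots z_r$ and $t=qZ$, so that $F_1=P$. At a Bethe root,
\[
\frac{\partial(F_1(z_a))}{\partial z_b}=P'(z_a)\,\delta_{ab}-\frac{(z_a-1)^N}{z_b},
\]
and $z_aP'(z_a)=(z_a-1)^{N-1}((N-c)z_a+c)$. The matrix is diagonal up to a term of rank one, so \eqref{eq:HJ} gives
\begin{equation}\label{eq:HD}
H=\Theta D,\qquad
\Theta=1-\sum_a\frac{z_a-1}{(N-c)z_a+c},\qquad
D=\frac{\prod_aP'(z_a)}{Z^c\prod_{a\neq b}(z_a-z_b)}.
\end{equation}
Differentiating $P(z_a)=0$ shows that the $a$th term of the sum is $d\log z_a/d\log t$. Therefore $\Theta=d\log q/d\log t$.

The germ of the curve $\cB^1$ at $o$ is finite over both the $q$-line and the $t$-line. Consider the sum of the residues, on its branches, of
\[
vH^{g-1}q^{-d}\,d\log q=vH^gZ^dD^{-1}t^{-d}\,d\log t.
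\]
Taking the trace to the $q$-line gives the left side of \eqref{eq:SZ}, by Theorem~\ref{thm:local}. Taking the trace to the $t$-line gives the right side, with $H$ in place of $h$.
\end{proof}

\section{Levels inside the range}\label{sec:inside}

\subsection{Deforming the product of polynomials}
Let $i\le k$ in type $A$, or $i<k$ in the isotropic case, and suppose that $-1\le c_i<m_i+m_{i+1}$. Put $\varepsilon_i=1$ if $c_i\le0$, and $\varepsilon_i=0$ otherwise. Since $P_i-\delta_iP_{i-1}$ vanishes at $0$, the expression $z^{c_i}(\varepsilon_iP_i-\delta_iP_{i-1})$ is a polynomial, of degree less than $r_{i+1}$. Hence $P_i\mid F_i$ if and only if
\begin{equation}\label{eq:rec}
P_{i+1}=R_{i+1}P_i+q_iz^{c_i}(\varepsilon_iP_i-\delta_iP_{i-1})
\end{equation}
for a unique monic polynomial $R_{i+1}$ of degree $m_{i+1}$. If $c_i\ge0$, the last term vanishes at $0$, and so $\delta_{i+1}=R_{i+1}(0)$. At level zero, a recursion of this kind underlies the Toda-type presentation of the quantum $K$-ring in \cite{AHMOX}.

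For the rest of this section we assume condition (i) of Theorem~\ref{thm:main}. It gives $0\le c_i<m_i+m_{i+1}$ for $i<k$, and $-1\le c_k<m_k+m_{k+1}$ in type $A$. With $R_1=P_1$, we then have $\delta_i=R_i(0)$ for all $i\le k$.

This allows us to make \eqref{eq:rec} homogeneous. Let $R_i$ be any polynomial of degree at most $m_i$, and let $\tau_i$ be its coefficient of $z^{m_i}$. Define $P_0=1$, $P_1=R_1$ and
\begin{equation}\label{eq:hom}
P_{i+1}=R_{i+1}P_i+q_i\tau_{i+1}z^{c_i}\big(\varepsilon_iP_i-R_i(0)P_{i-1}\big).
\end{equation}
By induction, $P_i$ is a polynomial of degree at most $r_i$ which is \emph{linear in each of} $R_1,\dots,R_i$. Its coefficient of $z^{r_i}$ is $\tau_1\cdots\tau_i$. Its constant term is $R_1(0)\cdots R_i(0)$, unless $i=k+1$ and $c_k=-1$.

\begin{prop}\label{prop:bezout}
For all $\alpha$, and all $q$ in a Zariski open neighborhood of $0$, the fiber of $\cB$ over $(\alpha,q)$ has at most $e(X)$ points.
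\end{prop}

\begin{proof}
In type $A$, the polynomial $P_{k+1}$ in \eqref{eq:hom} defines a rational map
\[
\Phi_q:\bP^{m_1}\times\dots\times\bP^{m_{k+1}}\dashrightarrow\bP^N
\]
of multidegree $(1,\dots,1)$. The fiber of $\cB$ injects into a fiber of $\Phi_q$. The map $\Phi_0$ is multiplication of polynomials, which has no base points. So $\Phi_q$ is a morphism for $q$ in a Zariski open neighborhood of $0$. It is then finite, because $\Phi_q^*\cO(1)$ is ample, and its degree is the intersection number $N!/(m_1!\cdots m_{k+1}!)=e(X)$. This bounds the size of every fiber.

In the isotropic case, \eqref{eq:psi} shows that $\psi P_{k-1}\bar P_k$ is $O(z^{n-m_k-\ell_k})$ at $\infty$ and $O(z^{\nu-\ell_k-n})$ at $0$. Since $-m_k<\ell_k\le\nu$, the polynomial $\Psi$ has degree at most $n$ in $w$. If $P_k$ is monic, its coefficient of $w^n$ is $0$ when $\ell_k<\nu$, and is $\pm P_{k-1}(0)$, with a fixed sign, when $\ell_k=\nu$. Thus $F_k$ has leading coefficient $u=1$ or $u=1\pm q_k$, which we may assume to be nonzero. The last equation of $\cB$ becomes
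\[
P_k(0)A=uR_{k+1}P_k\bar P_k-q_kR_k(0)\Psi,
\]
where $R_{k+1}$ is monic of degree $n-r_k$ in $w$. Multiply the last term by the coefficient of $w^{n-r_k}$ in $R_{k+1}$, and let all the $R_i$ vary freely. The right side then defines a rational map
\[
\Phi_q:\bP^{m_1}\times\dots\times\bP^{m_k}\times\bP^{n-r_k}\dashrightarrow\bP^n
\]
of multidegree $(2,\dots,2,1)$. At $q=0$ it is $R_{k+1}\prod_{i\le k}R_i\bar R_i$, which has no base points. We conclude as before, since $2^{r_k}n!/(m_1!\cdots m_k!\,(n-r_k)!)=e(X)$.
\end{proof}

\subsection{Poles}

\begin{prop}\label{prop:base}
In type $A$, if $\Phi_q$ has a base point, then $q_a\cdots q_b=1$ for some balanced interval $[a,b]$.
\end{prop}

\begin{proof}
Let $R_1,\dots,R_{k+1}$ be nonzero, with $P_{k+1}=0$. Write \eqref{eq:hom} as
\begin{equation}\label{eq:three}
P_{j+1}=\widetilde R_{j+1}P_j-t_jz^{c_j}P_{j-1},\qquad t_j=q_j\tau_{j+1}R_j(0),
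\end{equation}
where $\widetilde R_{j+1}=R_{j+1}+\varepsilon_jq_j\tau_{j+1}z^{c_j}$ and $\widetilde R_1=R_1$. If $\tau_j=0$, then $\widetilde R_j=R_j$. Otherwise $\widetilde R_j$ has leading term $\tau_jz^{m_j}$. In both cases $\widetilde R_j\neq0$.

Let $b'$ be minimal with $P_{b'+1}=0$. Then $t_{b'}\ne0$. Let $a$ be minimal with $t_a\cdots t_{b'}\ne0$, and put $u_j=P_j/P_{j-1}$. We have $u_a=\widetilde R_a$, $u_{b'+1}=0$, and
\[
u_j=\frac{t_jz^{c_j}}{\widetilde R_{j+1}-u_{j+1}}\qquad(a\le j\le b').
\]
Since $-\ell_j<m_j$ for all $j$, descending induction gives
\begin{equation}\label{eq:lead}
u_j\sim q_jR_j(0)z^{-\ell_j}\quad\text{as }z\to\infty\qquad(a\le j\le b').
\end{equation}
In particular $\deg\widetilde R_a<m_a$, so $\tau_a=0$ and $u_a=R_a$.

Put $K_j=P_j/P_{a-1}$. By \eqref{eq:hom}, for $a\le j\le b'$ this is a polynomial with constant term $R_a(0)\cdots R_j(0)\ne0$. By \eqref{eq:three}, a root of $K_{b'}$ would also be a root of $K_{b'-1},\dots,K_{a-1}=1$. So $K_{b'}$ is constant. Let $b\ge a$ be the first index for which $K_b$ is constant. By \eqref{eq:lead}, $\deg K_j=-(\ell_a+\dots+\ell_j)$, so $[a,b]$ is balanced. Comparing the leading and constant coefficients of $K_b$ gives $q_a\cdots q_b=1$.
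\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poles}]
Let $\Omega\subset\C^k$ be the complement of the hypersurfaces in Proposition~\ref{prop:base}. Since $c_k\ge0$, the extreme coefficients of $P_{k+1}$ are $\prod\tau_i$ and $\prod R_i(0)$. Both are nonzero for $P_{k+1}\in\cT$. So for $q\in\Omega$, the fiber of $\cB$ is a full fiber of the finite morphism $\Phi_q$, and $\cB$ is finite over $\cT\times\Omega$.

By \eqref{eq:HJ} and the continuity principle, the sum of $vH^{g-1}$ over the fibers is holomorphic on $\cT\times\Omega$. It is rational, and hence regular there. By Propositions~\ref{prop:geometric} and~\ref{prop:bezout}, all points of a general fiber near $q=0$ are geometric. So the sum equals $\ser{\rV}$, by Theorem~\ref{thm:local}.
\end{proof}

\section{Levels outside the range}\label{sec:outside}

\subsection{A criterion for irrationality}
A sequence of points of $\cB$ \emph{escapes over} $\alpha^0$ if its image in $\cT\times\C^k$ converges to $(\alpha^0,0)$ while some $P_i(0)$ tends to $0$ or $\infty$.

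\begin{lem}\label{lem:criterion}
If $\cB$ contains an escaping sequence, then $\ser{\rV}$ is irrational for some $\rV$. In type $A$, if an irreducible closed subset of $\cB^1$ contains both $o$ and an escaping sequence, then some non-equivariant series is irrational.
\end{lem}

\begin{proof}
Let $\Gamma$ be $\cB$ in the first case, and the given subset in the second. In the second case, replace $\cT$ by the point $\alpha^0=1$. In both cases $\Gamma$ is irreducible, by Lemma~\ref{lem:irreducible} or by hypothesis, and meets the fiber over $(\alpha^0,0)$. Take $U$ and $\Delta$ as in Proposition~\ref{prop:geometric}, and let $x_1,\dots,x_e$ be the geometric roots over a general point of $\Delta$.

Suppose that all the series are rational. By Theorem~\ref{thm:local} and analytic continuation on $\Delta$, the meromorphic function $\sum_jv(x_j)H(x_j)^{g-1}$ is rational for every $v\in\C[Y]$. Choose $v_1,\dots,v_e\in\C[Y]$ such that the matrix $(v_a(x_j))$ is generically invertible. For $f\in\C[Y]$, the matrix
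\[
M(f)_{ab}=\sum_j(fv_av_b)(x_j)\,H(x_j)^{g-1}
\]
has rational entries. As $H(x_j)\ne0$, the matrix $M(1)$ is invertible, and $M(1)^{-1}M(f)$ has characteristic polynomial $\prod_j(y-f(x_j))$. The coefficients of this polynomial are therefore rational. They are also holomorphic on $\Delta$, so they are regular at $(\alpha^0,0)$.

The function $f$ satisfies this monic equation on $\Gamma\cap(U\times\Delta)$, which is Zariski dense in $\Gamma$. So it satisfies the equation on all of $\Gamma$ over a Zariski neighborhood of $(\alpha^0,0)$. Hence $f$ is bounded along the escaping sequence. Taking $f=P_i(0)^{\pm1}$ gives a contradiction.
\end{proof}

\subsection{Type $A$}

\begin{prop}\label{prop:escapeA}
In type $A$, an irreducible closed subset of $\cB^1$ contains $o$ and an escaping sequence in each of the following cases:
\begin{enumerate}[\normalfont(a)]
\item $k=1$ and $c_1\ge N$;
\item $k=1$ and $c_1\le-2$;
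\item $k=2$, $c_1=-1$ and $-1\le c_2<m_2+m_3$.
\end{enumerate}
\end{prop}

\begin{proof}
For $k=1$, put $r=r_1$, $c=c_1$ and $\varphi(z)=-(z-1)^Nz^{-c}$. Any $r$ distinct nonzero solutions $z_1,\dots,z_r$ of $\varphi(z)=t$ give a point of $\cB^1$, with $q=t/P_1(0)$.

(a) Choose $r$ distinct algebraic branches $z_a(t)$ that tend to $1$ as $t\to0$. They parametrize an irreducible curve through $o$. On its smooth projective model, taken with the $z_a$ labelled, the nonconstant function $z_1$ has a pole. There $t=\varphi(\infty)$ is finite. No $z_a$ vanishes there, since $\varphi(0)=\infty$. Hence $P_1(0)\to\infty$ and $q\to0$.

(b) Now $\varphi$ is a polynomial. Its critical points are $0$, $1$, and one simple critical point $z_*\in(0,1)$. Let $t$ move on the real segment from $0$ to $\varphi(z_*)$. Two solutions of $\varphi=t$ sweep out $(0,1)$ and meet at $z_*$. The others are analytic in $t\ne0$ on this segment, including the endpoint $\varphi(z_*)$, and $N-1$ of them tend to $1$ as $t\to0$. Choose $z_2(t),\dots,z_r(t)$ among these $N-1$. The arc
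\[
y\longmapsto\big(y,z_2(\varphi(y)),\dots,z_r(\varphi(y))\big),\qquad0<y<1,
\]
is real analytic, so its Zariski closure in $\cB^1$ is irreducible. It tends to $o$ as $y\to1$. As $y\to0$, we have $P_1(0)\asymp y$ and $q\asymp y^{-c-1}\to0$.

(c) We enlarge $\cB^1$ by allowing $P_1(0)=0$. Let $\cB'$ be the space of $(P_1,R_2,q_1,t)$, with $P_1,R_2$ monic of degrees $m_1,m_2$, such that
\begin{equation}\label{eq:P2}
P_2:=R_2P_1+q_1\frac{P_1-P_1(0)}{z}
\end{equation}
has nonzero constant term and divides $(z-1)^N+tz^{c_2}P_1$. It is defined by $r_2$ equations in $r_2+2$ variables, so all its components have dimension at least $2$. By \eqref{eq:rec}, $\cB^1$ is the open subset $P_1(0)\neq0$, with $q_2=tP_1(0)/P_2(0)$.

On the boundary $P_1(0)=0$, we have $q_2=0$ and $P_2=(P_1/z)R$, where $R=zR_2+q_1$. The divisibility condition becomes
\[
P_1=z(z-1)^{m_1-1},\qquad R\mid(z-1)^{m_2+m_3+1}+tz^{c_2+1}.
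\]
The pairs $(t,R)$ satisfying the second condition form a curve $\cC$, finite and flat over the $t$-line, and the boundary is its open subset $R(0)\neq0$. Every component of $\cC$ contains the unique point over $t=0$, so $\cC$ is connected. For general $t$, the last polynomial has distinct nonzero roots, and $R$ selects any $m_2+1$ of them. Since $m_3\ge1$, the function $q_1=R(0)$ is not constant on $\cC$. So it is nonconstant on some component $\cC_0$, where it takes arbitrarily small nonzero values.

Let $\Gamma'$ be a component of $\cB'$ containing $\cC_0\cap\cB'$. For dimension reasons, $\Gamma=\Gamma'\cap\cB^1$ is dense in $\Gamma'$. Approximating points of $\cC_0$ gives a sequence in $\Gamma$ with $q_1,q_2,P_1(0)\to0$.

It remains to see that $o\in\Gamma$. The component $\Gamma'$ meets the hypersurface $t=0$, and hence meets it in dimension at least $1$. The locus $\cB'\cap\{t=0\}$ is given by $P_2=(z-1)^{r_2}$. It is thus a family of fibers of the maps $\Phi_{q_1}:\bP^{m_1}\times\bP^{m_2}\to\bP^{r_2}$ at level $m_2+1$. By Proposition~\ref{prop:base}, these have no base points. So this locus is finite and flat over the $q_1$-line, and each of its components contains its only point over $q_1=0$, which is $o$.
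\end{proof}

\subsection{The isotropic case}

\begin{prop}\label{prop:escapeIso}
In the isotropic case, $\cB$ contains an escaping sequence if
\begin{enumerate}[\normalfont(a)]
\item $k=1$, and $\ell_1\le-r_1$ or $\ell_1>\nu$; or
\item $k=2$ and $c_1=-1$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Put $r=r_1$ and $\ell=\ell_1$. Let $P_1$ have roots $y,z_2,\dots,z_r$, where $z_2,\dots,z_r$ are fixed and general, and put $f=\psi\bar P_1$. The equations say that $A+qf$ vanishes at these roots.

Fix $A_0$, monic of degree $n$ in $w$, vanishing at $z_2,\dots,z_r$. Let $L$ be the polynomial of degree at most $r-2$ in $w$ that agrees with $f$ at $z_2,\dots,z_r$, with $L=0$ if $r=1$. Its coefficients are affine functions of $y$. The equations are solved by
\[
A=A_0-qL,\qquad q=\frac{A_0(y)}{L(y)-f(y)},
\]
where $f(y)=\psi(y)(y^{-1}-y)\prod_{a\ge2}(y^{-1}-z_a)$.

If $\ell\le-r$, let $y\to\infty$. By \eqref{eq:psi}, $f(y)\asymp y^{n-r-\ell+1}$, while $L(y)=O(y^{r-1})$. Thus $q\asymp y^{r+\ell-1}=O(1/y)$, and $A$ stays bounded. If $\ell>\nu$, let $y\to0$. Then $f(y)\asymp y^{\nu-\ell-n}$, while $L(y)=O(y^{2-r})$. Thus $q\asymp y^{\ell-\nu}$ and $A\to A_0$. In both cases a subsequence escapes.

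(b) Let $\cB'$ be the space of $(P_1,R_2,q_1,t,A)$ such that the polynomial \eqref{eq:P2} satisfies $P_2(0)\ne0$ and $P_2\bar P_2\mid A+t\Psi$. It is irreducible, as in Lemma~\ref{lem:irreducible}. It contains $\cB$ as the dense open subset $P_1(0)\ne0$, with $q_2=tP_1(0)$. So it suffices to find points of $\cB'$ with $P_1(0)=0$, with $A$ fixed, and with $q_1\to0$.

Put $m=m_2$. Take $P_1=z(z-1)^{m_1-1}$ and $A=(w-2)^{m_1-1}A_1$, and put $R=zR_2+q_1$. After a possible change of the sign of $t$, the condition is
\begin{equation}\label{eq:boundary}
R\bar R\ \big|\ A_1+t\big(z\psi\bar R+z^{-1}\bar\psi R\big).
\end{equation}
Here $R$ is any monic polynomial of degree $m+1$ with $R(0)\ne0$, and we need $R(0)\to0$.

Choose a general monic $Q$ of degree $n-r_2$ in $w$ and a general $R_0=\prod_{j=0}^m(z-a_j)$, and put $A_1=QR_0\bar R_0/R_0(0)$. By the implicit function theorem, the solutions of \eqref{eq:boundary} near $(t,R)=(0,R_0)$ form a smooth curve, along which
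\[
\frac{d}{dt}\log R(0)\Big|_{t=0}=-R_0(0)\sum_{j=0}^m\frac{\psi(a_j)}{Q(a_j)R_0'(a_j)}.
\]
The sum is the $m$th divided difference of $\psi/Q$. It is nonzero for general $a_j$, unless $\psi/Q$ is a polynomial in $z$ of degree less than $m$. If it is nonzero, then $R(0)$ is nonconstant on an irreducible algebraic curve of solutions, and so takes arbitrarily small nonzero values.

In the remaining case $Q=1$, since $Q$ is general, and $\psi$ is a polynomial of degree less than $m$. For $\eta\in\C$, the polynomial $A_1+\eta^2\psi\bar\psi$ is monic of degree $m+1$ in $w$. Write it as $S\bar S/S(0)$, where $S$ is monic in $z$ with all roots in the closed unit disc. As $\eta\to\infty$, some root in $w$ tends to infinity, so $S(0)\to0$. Put
\[
R=S+\eta\sqrt{S(0)}\,z\psi,\qquad t=\eta/\sqrt{S(0)}.
\]
Then $R$ is monic, $R(0)=S(0)$, and the right side of \eqref{eq:boundary} equals $R\bar R/R(0)$.
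\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Propositions~\ref{prop:geometric} and~\ref{prop:bezout} show that (i) implies (ii). If (ii) holds, then near $q=0$ every Bethe root over a general point is geometric, and Theorem~\ref{thm:local} gives (iii). The right side of \eqref{eq:VI} is invariant under the Galois group of the equations, so (iii) implies (iv). In type $A$, these arguments also apply with $\alpha=1$.

Suppose that (i) fails. We reduce to the cases already treated. Let $[a,b]\subset[1,k]$. Set $q_j=0$ and $P_j=(z-1)^{r_j}$ for $j\le k$ outside $[a,b]$, and take $P_j$ divisible by $(z-1)^{r_{a-1}}$ for $j\in[a,b]$. Cancelling this factor, we obtain the following closed subsets, which carry the levels $\ell_a,\dots,\ell_b$.
\begin{itemize}
\item In type $A$, or if $b<k$, take $\alpha=1$. We get the scheme $\cB^1$ of the type $A$ flag variety with steps $m_a,\dots,m_{b+1}$. In type $A$, this embedding preserves $o$.
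\item In the isotropic case with $b=k$, take $A$ divisible by $(w-2)^{r_{a-1}}$. We get the scheme $\cB$ of the isotropic flag variety in $\C^{N-2r_{a-1}}$ with steps $m_a,\dots,m_k$. It has the same $\psi$ and the same $\nu$.
\end{itemize}

Let $k'=k$ in type $A$, and $k'=k-1$ in the isotropic case. If $c_i\ge m_i+m_{i+1}$ or $c_i\le-2$ for some $i\le k'$, apply Proposition~\ref{prop:escapeA}(a) or (b) to $[i,i]$. If not, but $c_i=-1$ for some $i<k'$, apply Proposition~\ref{prop:escapeA}(c) to $[i,i+1]$. This exhausts type $A$. In the isotropic case, the remaining possibilities are $\ell_k\notin(-m_k,\nu]$ and $c_{k-1}=-1$. They are covered by Proposition~\ref{prop:escapeIso}, applied to $[k,k]$ and $[k-1,k]$.

In every case, Lemma~\ref{lem:criterion} shows that (iv) fails. In type $A$, it fails both equivariantly and for $\alpha=1$. \qed

\section{Euler characteristics of Schur bundles}\label{sec:schur}

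\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
By Theorems~\ref{thm:main} and~\ref{thm:poles}, the generating series is the rational function
\[
f(q)=\sum_{\text{Bethe roots}}s_\lambda(z)H^{g-1},
\]
which has no finite pole other than $q=1$. We estimate it at $q=\infty$ and at $q=1$.

The curve $\cB^1$ parametrizes the degree $r$ factors of $P=(z-1)^N+(-1)^rtz^{r'}$, and $q=t/Z$. It is finite and flat over the $t$-line. Every component contains $o$, so $q$ is nonconstant on each. Number the roots of $P$ so that $z_1,\dots,z_r$ are the chosen ones. Then \eqref{eq:HD} reads
\[
H=\Theta D,\qquad\Theta=\frac{d\log q}{d\log t},\qquad D=\prod_{a\le r<a'}\Big(1-\frac{z_{a'}}{z_a}\Big).
\]
As $t\to\infty$, the polynomial $P$ has $r$ large roots, of size $|t|^{1/r}$, and $r'$ small roots, of size $|t|^{-1/r'}$. Each group is asymptotic to a regular polygon centered at $0$. The product of the large roots is asymptotic to $t$, and the product of all roots is $1$. We say that a branch of $\cB^1$ over $t=\infty$ has type $b$ if $b$ of the chosen roots are small.

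\emph{The point $q=\infty$.} On a branch of type $b$, we have $|q|\asymp|t|^{bN/(rr')}$. So the Bethe roots for large $q$ lie on the branches with $1\le b\le\min(r,r')$, where $\Theta\to bN/(rr')$. Exactly $b^2$ factors of $D$ are unbounded, each of size $|t|^{N/(rr')}$, and the others have nonzero limits. Hence $|H|\asymp|q|^b$. The weights of $\bS^\lambda(\C^r)$ lie in the convex hull of the permutations of $\lambda$, so
\[
s_\lambda(z)=O\big(|t|^{(\lambda_1+\dots+\lambda_{r-b})/r-(\lambda_{r-b+1}+\dots+\lambda_r)/r'}\big).
\]
Expressing $|t|$ in terms of $|q|$ gives $f(q)=O(|q|^{d_\lambda})$.

\emph{The point $q=1$.} There is one branch of type $0$, and $1/t$ is a coordinate on it. There $P=P_1Q$, where $Q=z^{r'}+O(1/t)$, and the coefficients of $P_1$ other than $P_1(0)$ are $o(t)$. Comparing the coefficients of $z^{r'}$ gives $Z=t+\binom Nr+O(1/t)$. Therefore
\[
1-q\sim\tbinom Nr\,t^{-1},\qquad\Theta\sim1-q,\qquad D\to1,\qquad s_\lambda(z)=O(|t|^{|\lambda|/r}).
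\]
The other Bethe roots converge in $Y$ as $q\to1$, and their total contribution is holomorphic by the continuity principle. So $f$ is regular at $1$ if $|\lambda|<rg$, and otherwise has a pole of order at most $|\lambda|/r-g+1$.

It follows that $f$ is the sum of its principal part at $q=1$ and a polynomial of degree at most $d_\lambda$. This proves all assertions except optimality.

\emph{Optimality.} Let $\lambda=0$. If $g=1$, then $f=\binom Nr$. If $g\ge2$, the branches of type $b=\min(r,r')$ dominate at $q=\infty$. On such a branch, either the chosen roots are all small or the other roots are all large. In both cases the product of the $b^2$ unbounded factors of $D$ is asymptotic to $(-t/Z)^b=(-q)^b$. The product of the remaining factors tends to
\[
\prod_{\zeta\in I,\ \zeta'\notin I}(1-\zeta'/\zeta)
=\frac{M^{|I|}}{\prod_{\{\zeta,\zeta'\}\subset I}|\zeta-\zeta'|^2}>0,
\]
where $M=\max(r,r')$, the numbers $\zeta,\zeta'$ are distinct $M$th roots of unity, and $I$ is a set of such roots. So every dominant Bethe root contributes a positive multiple of $(-q)^{b(g-1)}$ to leading order. The coefficient of $q^{b(g-1)}$ in $f$ is therefore nonzero.
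\end{proof}

\begin{thebibliography}{99}

\bibitem{AHMOX} K.~Amini, I.~Huq-Kuruvilla, L.~C.~Mihalcea, D.~Orr and W.~Xu, \emph{Toda-type presentations for the quantum K theory of partial flag varieties}, SIGMA \textbf{21} (2025), 098.

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris, \emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem{BZ} F.~Benini and A.~Zaffaroni, \emph{Supersymmetric partition functions on Riemann surfaces}, arXiv:1605.06120.

\bibitem{Bertram} A.~Bertram, \emph{Towards a Schubert calculus for maps from a Riemann surface to a Grassmannian}, Internat. J. Math. \textbf{5} (1994).

\bibitem{CKM} I.~Ciocan-Fontanine, B.~Kim and D.~Maulik, \emph{Stable quasimaps to GIT quotients}, J. Geom. Phys. \textbf{75} (2014).

\bibitem{CK} C.~Closset and O.~Khlaif, \emph{On the Witten index of 3d $\mathcal N=2$ unitary SQCD with general CS levels}, arXiv:2305.00534.

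\bibitem{DKZ} Z.~Duan, O.~Khlaif and H.~Zou, \emph{On the Schubert calculus of the quantum K-theory for partial flag manifolds: a 3d A-model perspective}, arXiv:2606.15261.

\bibitem{GLS} A.~Gautam, F.~Lin and S.~Sinha, \emph{A Borel--Weil--Bott theorem for Quot schemes on $\bP^1$}, arXiv:2511.03519.

\bibitem{GH} P.~Griffiths and J.~Harris, \emph{Principles of algebraic geometry}, Wiley, 1978.

\bibitem{HKMSZ} I.~Huq-Kuruvilla, L.~Mihalcea, E.~Sharpe and H.~Zhang, \emph{Quantum $K$-theory levels in physics and math}, arXiv:2507.00116.

\bibitem{MO} A.~Marian and D.~Oprea, \emph{Virtual intersections on the Quot scheme and Vafa--Intriligator formulas}, Duke Math. J. \textbf{136} (2007).

\bibitem{NS} N.~Nekrasov and S.~Shatashvili, \emph{Bethe/gauge correspondence on curved spaces}, arXiv:1405.6046.

\bibitem{OSX} R.~Ontani, S.~Sinha and W.~Xu, \emph{Intersection theory of Hyperquot schemes on curves}, arXiv:2512.00578.

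\bibitem{Qu} F.~Qu, \emph{Virtual pullbacks in $K$-theory}, Ann. Inst. Fourier \textbf{68} (2018).

\bibitem{RZ} Y.~Ruan and M.~Zhang, \emph{The level structure in quantum K-theory and mock theta functions}, arXiv:1804.06552.

\bibitem{Schimpf} M.~Schimpf, \emph{Stable pairs on local curves and Bethe roots}, arXiv:2409.09508.

\bibitem{ST} B.~Siebert and G.~Tian, \emph{On quantum cohomology rings of Fano manifolds and a formula of Vafa and Intriligator}, Asian J. Math. \textbf{1} (1997).

\bibitem{Sinha} S.~Sinha, \emph{The virtual intersection theory of isotropic Quot schemes}, J. Geom. Phys. (2024).

\bibitem{SZ1} S.~Sinha and M.~Zhang, \emph{Quantum $K$-invariants via Quot schemes I}, arXiv:2406.12191.

\bibitem{SZ2} S.~Sinha and M.~Zhang, \emph{Quantum $K$-invariants via Quot schemes II}, arXiv:2410.23486.

\bibitem{TW} C.~Teleman and C.~Woodward, \emph{The index formula for the moduli of $G$-bundles on a curve}, Ann. of Math. \textbf{170} (2009).

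\bibitem{UY} K.~Ueda and Y.~Yoshida, \emph{3d $\mathcal N=2$ Chern--Simons-matter theory, Bethe ansatz, and quantum $K$-theory of Grassmannians}, JHEP \textbf{08} (2020), 157.

\end{thebibliography}

\end{document}
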